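\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\dive}{\operatorname{div}}
\newcommand{\Lb}{\overline{L}}
\newcommand{\muz}{\mu_{\Sigma_z}}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\title{The entropy estimate for effective dynamics:\\ a short proof by duality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Reduced models in molecular dynamics are often obtained by averaging the drift and the diffusion coefficient of a reaction coordinate over its level sets. For the overdamped Langevin equation, Legoll and Leli\`evre bounded, uniformly in time, the relative entropy between the law of the reaction coordinate and the law of this effective dynamics. We give a short proof of their estimate, with the same assumptions and the same constant. The proof evaluates the logarithm of a solution to the effective backward equation along the full dynamics, and rests on one integration by parts in the ambient space. It uses no evolution equation for the law of the reaction coordinate, no formula for the derivative of that law, and no optimal transport.
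\end{abstract}

\section{Motivation}

A molecular simulation produces a trajectory in a space of very large dimension, of which one usually follows only a few slow features, such as a torsion angle. It is natural to look for a closed equation on these features, and to ask how large an error the closure introduces.

\subsection{Closing the equation on a reaction coordinate}

Let $V:\R^n\to\R$ be a smooth potential and $\beta>0$ an inverse temperature. The reference model is the overdamped Langevin equation
\begin{equation}\label{eq:X}
dX_t=-\nabla V(X_t)\,dt+\sqrt{2\beta^{-1}}\,dW_t ,
\end{equation}
whose equilibrium is the probability measure $d\mu=Z^{-1}e^{-\beta V}dx$. The feature of interest is a reaction coordinate $\xi$, on which we assume that
\[
\textbf{[H1]}\qquad \xi:\R^n\to\R \text{ is smooth, and } 0<m\le|\nabla\xi|\le M<\infty .
\]
In general $\xi(X_t)$ is not a Markov process. Legoll and Leli\`evre~\cite{LL} approximate it by the \emph{effective dynamics}
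\begin{equation}\label{eq:y}
dy_t=b(y_t)\,dt+\sqrt{2\beta^{-1}}\,\sigma(y_t)\,dB_t ,
\end{equation}
where $B_t$ is a one-dimensional Brownian motion, and the coefficients are the equilibrium conditional expectations of those given by It\^o's formula:
\begin{equation}\label{eq:coef}
b(z)=\E_\mu\big[-\nabla V\cdot\nabla\xi+\beta^{-1}\Delta\xi \,\big|\,\xi=z\big],
\qquad
\sigma^2(z)=\E_\mu\big[\,|\nabla\xi|^2\,\big|\,\xi=z\big].
\end{equation}
We write $\psi_t$, $\psi^\xi_t$ and $\phi_t$ for the laws of $X_t$, $\xi(X_t)$ and $y_t$, and $H$ for the relative entropy. The main result of~\cite{LL}, Proposition~3.1 there, states that if $\phi_0=\psi_0^\xi$, then
\begin{equation}\label{eq:intro}
H(\psi^\xi_t|\phi_t)\le C\,\big(H(\psi_0|\mu)-H(\psi_t|\mu)\big),
\end{equation}
with an explicit constant $C$ that measures the quality of the reaction coordinate.

\subsection{Earlier approaches to the error estimate}

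A first approach is to differentiate the left-hand side of~\eqref{eq:intro} in time. This is done in~\cite{LL}, following the two-scale method of~\cite{GOVW}. One derives Gy\"ongy's equation~\cite{Gy} for $\psi^\xi_t$, whose coefficients depend on the unknown $\psi_t$. A formula for the derivative of integrals over level sets then expresses the gradient of the marginal density in terms of $\psi_t$. The resulting error on the mean force is bounded by a Wasserstein distance, which is controlled by the Otto--Villani theorem~\cite{OV}.

Another approach is to regard Gy\"ongy's equation as a perturbation of the effective Fokker--Planck equation, and to invoke a general stability inequality (see~\cite{BRS}). Duong, Lamacz, Peletier, Schlichting and Sharma~\cite{DLPSS} formulate this inequality with a large-deviation rate functional, and thereby handle vector-valued reaction coordinates. Hartmann, Neureither and Sharma~\cite{HNS} obtain entropy estimates for non-reversible diffusions. These works also go through the equation on $\psi_t^\xi$ and through a Talagrand inequality on the level sets. Pathwise estimates, which we do not discuss, can be found in~\cite{LLO,LZ}.

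\subsection{Main result and outline}

We prove~\eqref{eq:intro} by working on observables rather than on the marginal law. Given a time $T$ and a bounded function $h$, set $u_t(z)=\ln\E[e^{h(y_T)}\,|\,y_t=z]$. The proof consists in checking that
\[
t\longmapsto \E\big[u_t(\xi(X_t))\big]+C\,H(\psi_t|\mu)
\]
is nonincreasing. Comparing its values at $0$ and $T$, and taking the supremum over $h$, gives~\eqref{eq:intro}. The gain is that the derivative in $z$ now falls on $u_t$, which is constant on each level set, so that the usual chain rule suffices. Gy\"ongy's equation, the differentiation of the marginal density, the time derivative of $H(\psi_t^\xi|\phi_t)$ and the Otto--Villani theorem are no longer needed.

The tools are not new. The logarithmic transform of a backward equation is classical~\cite{Fl}. The closest antecedent of our argument is the variational method of~\cite{DLPS}, on which~\cite{DLPSS} builds: there, the dual form of the rate functional is tested on functions of $\xi$, and it contains the same Hamilton--Jacobi expression as~\eqref{eq:HJ} below. Lemma~\ref{lem:herbst} is a known transport-information inequality~\cite{GLWY}, which we obtain from Herbst's argument~\cite{Le} as in~\cite{BG}. The splitting of the error into a normal and a tangential part, both paid for by the entropy dissipation, comes from~\cite{LL}. Our contribution is to arrange these ideas into a direct proof.

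Section~\ref{sec:gen} sets the notation and writes the effective generator in divergence form. The estimate is stated and proved in Section~\ref{sec:err}. No result of~\cite{LL} is used.

\section{The two generators}\label{sec:gen}

\subsection{Notation}

Let $\Sigma_z=\{\xi=z\}$. The image of $\mu$ by $\xi$ is written $d\mu^\xi=e^{-\beta A(z)}dz$, where $A$ is the free energy. The measure $\mu$ conditioned on $\xi=z$ is denoted by $\muz$; its density with respect to the surface measure of $\Sigma_z$ is proportional to $e^{-\beta V}|\nabla\xi|^{-1}$. We only use the disintegration formula $\int\Phi\,d\mu=\int\big(\int\Phi\,d\muz\big)\,d\mu^\xi(z)$.

A function $u$ of $z$ is identified with the function $u\circ\xi$ on $\R^n$, so that $\nabla u=u'\,\nabla\xi$. Gradients are split orthogonally as $\nabla=\nabla_\perp+\nabla_\Sigma$, where $\nabla_\perp$ is the component along $\nabla\xi$ and $\nabla_\Sigma$ is tangent to the level sets. Finally, set
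\[
N=\frac{\nabla\xi}{|\nabla\xi|^2},\qquad F=\nabla V\cdot N-\beta^{-1}\dive N .
\]
The function $F$ is the local mean force. Note that $N\cdot\nabla\xi=1$ and $m\le\sigma\le M$.

We keep the regularity conventions of~\cite{LL}, where averages over level sets are taken to exist and are differentiated freely. Precisely, we use that $A$, $b$ and $\sigma$ are smooth on $\R$, and that $F$ and the integrand defining $b$ are $\mu$-integrable on each slab $\{|\xi|\le R\}$. No further condition at infinity is needed.

\begin{remark}\label{rem:beta}
The processes $X_{\beta t}$ and $y_{\beta t}$ solve~\eqref{eq:X} and~\eqref{eq:y} for the potential $\beta V$ at inverse temperature $1$. This change multiplies $A$, $b$ and $F$ by $\beta$, and leaves $\mu$, $\muz$ and $\sigma$ unchanged. We therefore take $\beta=1$ from now on, except in the statement of Proposition~\ref{prop:main}.
\end{remark}

\subsection{Divergence form}

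For a smooth vector field $Y$ on $\R^n$, let $\dive_\mu Y=\dive Y-\nabla V\cdot Y$. Then
\begin{equation}\label{eq:stokes}
\int\dive_\mu Y\,d\mu=0\qquad\text{whenever $|Y|$ and $\dive_\mu Y$ belong to $L^1(\mu)$.}
\end{equation}
To see this, integrate by parts against a cut-off $\chi(x/R)$ and let $R\to\infty$. The generators of~\eqref{eq:X} and~\eqref{eq:y} are $L=\dive_\mu\nabla$ and $\Lb u=bu'+\sigma^2u''$. Since $F=-\dive_\mu N$, any smooth function $v$ of $z$ satisfies
\begin{equation}\label{eq:chain}
\dive_\mu(vN)=v'-vF .
\end{equation}
The two identities below are well known (see~\cite[Section~2]{LL}), and follow at once from~\eqref{eq:stokes}.

\begin{lemma}\label{lem:gen}
We have $A'(z)=\int F\,d\muz$ for almost every $z$, and $\Lb u=e^{A}\big(e^{-A}\sigma^2u'\big)'$.
\end{lemma}

\begin{proof}
Let $v\in C_c^\infty(\R)$. Applying~\eqref{eq:stokes} to $vN$ and to $v\nabla\xi$, and conditioning on $\xi$, we get
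\[
\int_\R\Big(v'-v\int F\,d\muz\Big)e^{-A}\,dz=0,
\qquad
\int_\R\big(v'\sigma^2+vb\big)e^{-A}\,dz=0 .
\]
The first relation is the first claim. The second one says that $be^{-A}=(\sigma^2e^{-A})'$, which is the second claim.
\end{proof}

\subsection{The semigroups}\label{sec:semi}

Both generators thus have the form $\mathcal Lg=p^{-1}\dive(pa\nabla g)$ on some $\R^d$, where $d\pi=p\,dx$ is a probability measure, $p$ and $a$ are smooth and positive, and $a$ and $1/a$ are bounded. Such an operator is the Laplacian of a complete weighted manifold of finite measure. We use the following textbook facts about it (see~\cite[Chapters 4, 7 and 11]{Gr} and~\cite[Chapter 3]{BGL}).

The diffusion generated by $\mathcal L$ does not explode, and its transition semigroup $S_t$ is symmetric in $L^2(\pi)$. For bounded measurable $g$, the function $g_t=S_tg$ is smooth for $t>0$. The map $t\mapsto g_t$ is continuous from $[0,\infty)$ to $L^2(\pi)$ and of class $C^1$ from $(0,\infty)$ to $H^1(\pi)$. For $t>0$,
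\begin{equation}\label{eq:semi}
\partial_tg_t=\mathcal Lg_t,\qquad
\int k\,\mathcal Lg_t\,d\pi=-\int a\,\nabla k\cdot\nabla g_t\,d\pi\quad\text{for all }k\in H^1(\pi).
\end{equation}
If $g$ lies between two positive constants, then so does $g_t$. In that case, by dominated convergence, $t\mapsto\ln g_t$ is differentiable in $L^2(\pi)$ for $t>0$, with derivative $\mathcal Lg_t/g_t$.

We denote by $P_t$ and $Q_t$ the semigroups of $L$ and $\Lb$. By symmetry, if $\psi_0=f_0\,\mu$, then $\psi_t=(P_tf_0)\,\mu$.

\section{Error estimate on the time marginals}\label{sec:err}

\subsection{Statement of the estimate}

For probability measures $\nu\ll\eta$, the relative entropy and the Fisher information are
\[
H(\nu|\eta)=\int\ln\frac{d\nu}{d\eta}\,d\nu,\qquad
I(\nu|\eta)=\int\Big|\nabla\ln\frac{d\nu}{d\eta}\Big|^2d\nu ,
\]
where $\nabla$ stands for $\nabla_\Sigma$ if the measures live on a level set. If $\nu\not\ll\eta$, then $H(\nu|\eta)=+\infty$. Jensen's inequality gives
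\begin{equation}\label{eq:DV}
\int h\,d\nu\le H(\nu|\eta)+\ln\int e^h\,d\eta\qquad\text{for }h\in L^1(\nu).
\end{equation}
The Donsker--Varadhan formula~\cite[Lemma 1.4.3]{DE} states that this is sharp: $H(\nu|\eta)$ is the supremum of $\int h\,d\nu-\ln\int e^h d\eta$ over bounded measurable functions $h$.

\begin{proposition}[Legoll and Leli\`evre]\label{prop:main}
Assume {\bf [H1]}, together with:
\begin{itemize}
\item[{\bf [H2]}] there is $\rho>0$ such that $H(\nu|\muz)\le\frac1{2\rho}I(\nu|\muz)$ for every $z$ and every probability measure $\nu\ll\muz$;
\item[{\bf [H3]}] $\kappa=\|\nabla_\Sigma F\|_{L^\infty}<\infty$;
\item[{\bf [H4]}] $\lambda=\big\|\,(|\nabla\xi|^2-\sigma^2)/\sigma^2\,\big\|_{L^\infty}<\infty$.
\end{itemize}
Set
\[
C=\frac{M^2}{4m^2}\Big(\lambda^2+\frac{m^2\beta^2\kappa^2}{\rho^2}\Big).
\]
If $H(\psi_0|\mu)<\infty$, then for every $T\ge0$,
\begin{equation}\label{eq:main}
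H(\psi^\xi_T|\phi_T)\le H(\psi^\xi_0|\phi_0)+C\,\big(H(\psi_0|\mu)-H(\psi_T|\mu)\big).
\end{equation}
\end{proposition}

For $\phi_0=\psi^\xi_0$, this is exactly~\cite[Proposition~3.1]{LL}, which has no content when $H(\psi_0|\mu)=\infty$. As in~\cite{DLPSS}, we allow the initial laws to differ, at no extra cost. Assumption {\bf [H2]} expresses fast mixing within the level sets, while {\bf [H3]} and {\bf [H4]} bound the variations of $F$ and $|\nabla\xi|$ along them. Since $C$ depends on $\beta$ and $\kappa$ only through $\beta\kappa$, it is unaffected by the scaling of Remark~\ref{rem:beta}.

\subsection{Two estimates at fixed time}

Let $G=F-A'$ be the fluctuation of the local mean force. Assumptions {\bf [H2]} and {\bf [H3]} enter only through the next lemma.

\begin{lemma}\label{lem:herbst}
The function $G$ belongs to $L^2(\mu)$. Moreover, for almost every $z$ and every smooth, positive and bounded function $f$,
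\begin{equation}\label{eq:W1I}
\Big(\int Gf\,d\muz\Big)^2\le\frac{\kappa^2}{\rho^2}\int f\,d\muz\int\frac{|\nabla_\Sigma f|^2}{f}\,d\muz .
\end{equation}
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:gen}, $G$ has mean zero under $\muz$ for almost every $z$. Fix such a $z$. We first recall Herbst's argument for the bound
\begin{equation}\label{eq:herbst}
\Lambda(s):=\ln\int e^{sG}\,d\muz\le\frac{\kappa^2s^2}{2\rho},\qquad s\in\R .
\end{equation}
If $G$ is bounded on $\Sigma_z$, then {\bf [H2]} applied to $\nu=e^{sG-\Lambda(s)}\muz$, together with {\bf [H3]}, gives $s\Lambda'-\Lambda\le\kappa^2s^2/(2\rho)$. Thus $(\Lambda/s)'\le\kappa^2/(2\rho)$, and~\eqref{eq:herbst} follows because $\Lambda(s)/s\to0$ as $s\to0$. In general, apply this to $k\tanh(G/k)$ minus its mean, let $k\to\infty$, and use Fatou's lemma. Since~\eqref{eq:herbst} is uniform in $z$, we have $G\in L^2(\mu)$.

By homogeneity, we may assume in~\eqref{eq:W1I} that $\nu=f\muz$ is a probability measure. Then~\eqref{eq:DV}, {\bf [H2]} and~\eqref{eq:herbst} yield
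\[
s\int G\,d\nu\le\frac{I(\nu|\muz)+\kappa^2s^2}{2\rho}\qquad\text{for all }s\in\R,
\]
and optimizing in $s$ gives~\eqref{eq:W1I}.
\end{proof}

The second lemma compares the two generators on functions of $\xi$. Formally, its left-hand side is $\int f\,(Lu-\Lb u)\,d\mu$.

\begin{lemma}\label{lem:key}
Let $f$ be a smooth function on $\R^n$, lying between two positive constants, with $\nabla f\in L^2(\mu)$. Let $u$ be a smooth function of $z$ with $u'\in L^2(\mu^\xi)$ and $\Lb u\in L^1(\mu^\xi)$. Then
\begin{equation}\label{eq:key}
-\int\nabla f\cdot\nabla u\,d\mu-\int f\,\Lb u\,d\mu
\;\le\;\int f\,(\sigma u')^2\,d\mu+C\int\frac{|\nabla f|^2}{f}\,d\mu .
\end{equation}
\end{lemma}

\begin{proof}
Set $v=\sigma^2u'$, so that $\Lb u=v'-A'v$ by Lemma~\ref{lem:gen}. By~\eqref{eq:chain},
\[
\dive_\mu(fvN)=v\,N\cdot\nabla f+f\,\Lb u-fvG .
\]
The field $fvN$ and the three terms on the right are $\mu$-integrable, since $v$, $\nabla f$ and $G$ are in $L^2(\mu)$. By~\eqref{eq:stokes}, and since $\nabla u=u'|\nabla\xi|^2N$, the left-hand side of~\eqref{eq:key} equals
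\begin{equation}\label{eq:split}
\int u'\,\big(\sigma^2-|\nabla\xi|^2\big)\,N\cdot\nabla f\,d\mu-\int\sigma^2u'\,Gf\,d\mu .
\end{equation}
Write
\[
D=\int f\,(\sigma u')^2\,d\mu,\qquad
I_\perp=\int\frac{|\nabla_\perp f|^2}{f}\,d\mu,\qquad
I_\Sigma=\int\frac{|\nabla_\Sigma f|^2}{f}\,d\mu .
\]
By {\bf [H1]} and {\bf [H4]}, the first integrand in~\eqref{eq:split} is at most $(\lambda M/m)\,|\sigma u'|\,|\nabla_\perp f|$. By the Cauchy--Schwarz inequality, its integral is at most $(\lambda M/m)\sqrt{DI_\perp}$.

In the second integral, $\sigma^2u'$ is constant on each level set and $|\sigma^2u'|\le M|\sigma u'|$. Applying~\eqref{eq:W1I} on each level set, and then the Cauchy--Schwarz inequality in $z$, we bound its absolute value by $(M\kappa/\rho)\sqrt{DI_\Sigma}$.

Since $(\lambda M/m)^2+(M\kappa/\rho)^2=4C$, the quantity~\eqref{eq:split} is at most
\[
\sqrt D\,\Big(\frac{\lambda M}{m}\sqrt{I_\perp}+\frac{M\kappa}{\rho}\sqrt{I_\Sigma}\Big)
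\le2\sqrt{D\,C\,(I_\perp+I_\Sigma)}\le D+C\,(I_\perp+I_\Sigma),
\]
which is the right-hand side of~\eqref{eq:key}.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:main}}

Fix $T>0$ and a bounded measurable function $h$ on $\R$. For $0\le t\le T$, set $u_t=\ln Q_{T-t}e^h$. This function is bounded and, by Section~\ref{sec:semi}, it satisfies for $t<T$
\begin{equation}\label{eq:HJ}
\partial_tu_t=-e^{-u_t}\,\Lb e^{u_t}=-\Lb u_t-(\sigma u_t')^2 .
\end{equation}
Moreover $u_t'$ and $\partial_tu_t$ belong to $L^2(\mu^\xi)$, so that $\Lb u_t\in L^1(\mu^\xi)$, and $u_t\in H^1(\mu)$ by {\bf [H1]}.

Let first $f_0$ be any measurable function lying between two positive constants, and let $f_t=P_tf_0$. For $0<t<T$, \eqref{eq:semi}, \eqref{eq:HJ} and Lemma~\ref{lem:key} give
\begin{align*}
\frac{d}{dt}\int f_t\,u_t\,d\mu
&=-\int\nabla f_t\cdot\nabla u_t\,d\mu-\int f_t\,\Lb u_t\,d\mu-\int f_t\,(\sigma u_t')^2\,d\mu\\
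&\le C\int\frac{|\nabla f_t|^2}{f_t}\,d\mu
=-C\,\frac{d}{dt}\int f_t\ln f_t\,d\mu ,
\end{align*}
where the last equality is~\eqref{eq:semi} with $k=1+\ln f_t$. The two integrals being differentiated are continuous on $[0,T]$, and $u_T=h$. Hence
\begin{equation}\label{eq:mono}
\int f_T\,h\,d\mu+C\int f_T\ln f_T\,d\mu\;\le\;\int f_0\,u_0\,d\mu+C\int f_0\ln f_0\,d\mu .
\end{equation}

This inequality extends to $f_0=d\psi_0/d\mu$. Indeed, apply it to $f_0^k=\min(\max(f_0,1/k),k)$ and let $k\to\infty$. We have $f_0^k\le1+f_0$ and $|f_0^k\ln f_0^k|\le1+|f_0\ln f_0|$, so the right-hand side converges by dominated convergence. Also $P_Tf_0^k\to P_Tf_0$ in $L^1(\mu)$, and almost everywhere along a subsequence. The first term on the left thus converges, and Fatou's lemma applies to the second because $s\ln s$ is bounded below. We obtain
\[
\int h\,d\psi^\xi_T\le\int u_0\,d\psi^\xi_0+C\,\big(H(\psi_0|\mu)-H(\psi_T|\mu)\big),
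\]
where $H(\psi_T|\mu)\le H(\psi_0|\mu)<\infty$ by Jensen's inequality.

Finally, $\int e^{u_0}\,d\phi_0=\int Q_Te^h\,d\phi_0=\int e^h\,d\phi_T$, so that~\eqref{eq:DV} gives
\[
\int u_0\,d\psi^\xi_0\le H(\psi^\xi_0|\phi_0)+\ln\int e^h\,d\phi_T .
\]
Combining the last two displays,
\[
\int h\,d\psi^\xi_T-\ln\int e^h\,d\phi_T\le H(\psi^\xi_0|\phi_0)+C\,\big(H(\psi_0|\mu)-H(\psi_T|\mu)\big).
\]
Taking the supremum over $h$ proves~\eqref{eq:main}. \hfill$\square$

\end{document}
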